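# Inner ideals of simple Lie algebras in characteristic two and over commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draper and Meulewaeter classified the inner ideals of real simple Lie algebras. Cohen described those of the simple Lie algebras attached to algebraic groups over fields of characteristic not 2. We treat characteristic 2, where inner ideals occur that do not come from the building. Over an algebraically closed field we find them all. For example, $E_8$ has exactly eight new conjugacy classes of dimension at least 2. We also determine the scheme of inner ideals when 2 is invertible, which extends the classification from fields to commutative rings.

## 1. Introduction

An *inner ideal* of a Lie algebra $L$ is a submodule $B$ with $[B,[B,L]]\subseteq B$. It is *proper* if $B\ne0,L$.

### 1.1. Previous results

Over algebraically closed fields of characteristic 0, inner ideals of finite-dimensional simple Lie algebras were described by Faulkner [F] and listed in [DFGG]. The latter work uses the result of [FGGN] that they are top components of $\mathbb Z$-gradings. Draper and Meulewaeter [DM, Theorem 3.4] proved that every proper inner ideal of a real form is conjugate to a standard one $B_I$, where $I$ is adapted to the Satake diagram.

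The most general result is Cohen's [Co, Main Theorem]. Over a field of characteristic not 2, with type $A_2$ excluded in characteristic 3, the proper inner ideals correspond to the Galois-invariant shadows of flags of the building. Cohen leaves characteristic 2 open. He notes that a definition of inner ideal suited to this correspondence is lacking there, and he expects a treatment to be "much more elaborate". We keep the usual definition and determine exactly what it gives.

Over rings, inner ideals of rank one are studied for type $E_8$ in [X]. We know of no earlier classification in characteristic 2 or over general rings.

### 1.2. Setting

Let $G$ be an adjoint, absolutely simple group over a field $k$ of characteristic $p\ge0$, with absolute root system $\Phi_G$.

- If $p=2$, we take $G$ of type $A_n$ ($n=2$ or $n\ge4$), $C_n$ ($n=3$ or $n\geq5$), $F_4$, $E_6$, $E_7$ or $E_8$.
- If $p=3$, we take $G$ of any type except $A_2$.

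For $(C_n,p=2)$, $(F_4,p=2)$ and $(G_2,p=3)$, let $\Phi$ be the system of short roots. It has type $D_n$, $D_4$ and $A_2$ respectively, where $D_3=A_3$. In all other cases let $\Phi=\Phi_G$.

Let $L\subseteq\operatorname{Lie}G$ be the subalgebra generated, over a separable closure, by the root spaces of $\Phi$. It is $G$-stable and defined over $k$. It is a form of the simple algebra obtained from the Chevalley algebra of type $\Phi$ by factoring out the centre. Over $\bar k$, every simple algebra obtained in that way occurs; type $G_2$ in characteristic 2 is isomorphic to type $A_3$. The choice of $G$ accounts for the extra automorphisms in small characteristic. See [St, H] for these facts.

The *corner* of a nontrivial $k$-cocharacter $\lambda$ of $G$ is the $\lambda$-weight space of $L$ of largest weight. For degree reasons it is an abelian inner ideal. We call an inner ideal $B$ *flat* if every subspace of $B_{\bar k}$ is an inner ideal of $L_{\bar k}$.

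Over $\bar k$, fix a maximal torus $T$, a base $\Delta$ of $\Phi_G$ and Chevalley root vectors $e_\mu$. Let $\theta$ be the highest root of $\Phi$. For $\emptyset\neq I\subseteq\Delta$ put
$$\Psi_I=\{\alpha\in\Phi:\theta-\alpha\in\mathbb Z(\Delta\setminus I)\},\qquad B_I=\langle e_\alpha:\alpha\in\Psi_I\rangle .$$
Adjoin to the Dynkin diagram a vertex $\theta$, joined to the simple roots not orthogonal to $\theta$. Delete $I$ and take the component containing $\theta$. We call $I$ *reduced* if every vertex of $I$ is adjacent to that component.

When $p=2$, the system $\Phi$ is simply laced, and we normalise $(\alpha,\alpha)=2$ on $\Phi$. A *frame of size* $(s,r)$, with $s\ge0$ and $r\ge1$, consists of roots $\beta_1,\dots,\beta_s,\gamma_1,\dots,\gamma_r\in\Phi$ such that
$$(\beta_i,\beta_j)=1\ \ (i\ne j),\qquad(\beta_i,\gamma_j)=1,\qquad(\gamma_i,\gamma_j)=0\ \ (i\neq j).$$
It is *irredundant* if no $\gamma_i-\gamma_j$ lies in $\Phi_G$. This is automatic when $\Phi=\Phi_G$. The *frame space* is
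$$B(\beta;\gamma)=\langle e_{\beta_1},\dots,e_{\beta_s},\ e_{\gamma_1}+\dots+e_{\gamma_r}\rangle .$$

### 1.3. Results

**Theorem A.** *Let $k$ be algebraically closed of characteristic 2.*

1. *Every frame space is a flat inner ideal. Every proper inner ideal is $G(k)$-conjugate to some $B_I$ or to a frame space. In particular it is abelian.*
2. *A line $kx$ is an inner ideal if and only if $(\operatorname{ad}x)^2=0$.*
3. *The proper inner ideals of dimension at least 2 that are not corners form exactly one $G(k)$-class for each entry $(s,r)$ of the table below. The class is represented by any irredundant frame of that size, and its members have dimension $s+1$. These classes remain distinct under $\operatorname{Aut}L$.*
4. *A proper inner ideal is a corner if and only if it is spanned by conjugates of root vectors.*

| $\Phi$ | sizes $(s,r)$ | classes |
|---|---|---|
| $A_2,\ A_3,\ D_4$ | none | 0 |
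| $A_n,\ n\ge4$ | $(1,2)$ | 1 |
| $D_n,\ n\ge5$ | $(1,2),\ (2,2)$ | 2 |
| $E_6$ | $(s,2)$ for $1\le s\le3$; $(1,3),\ (2,3)$ | 5 |
| $E_7$ | $(s,2)$ for $1\le s\le4$; $(1,3),\ (2,3)$ | 6 |
| $E_8$ | $(s,2)$ for $1\le s\le6$; $(1,3),\ (2,3)$ | 8 |

**Theorem B.** *Let $G$ be an adjoint semisimple group scheme of constant irreducible type over a commutative ring $R$ with $2\in R^\times$. Assume also that $n+1\in R^\times$ in type $A_n$, and that $3\in R^\times$ in types $E_6$ and $G_2$. Let $X$ be the scheme of inner ideals of $\operatorname{Lie}G$ that are direct summands and are proper in every fibre.*

*Then $B\mapsto\operatorname{Stab}_G(B)$ is an isomorphism from $X$ onto the scheme of parabolic subgroups of reduced type. In particular $X$ is smooth over $R$.*

*If $R$ is connected and semilocal, the $G(R)$-orbits on $X(R)$ correspond bijectively to the reduced sets $I$ that are unions of distinguished orbits of the Tits index.*

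For $R=\mathbb R$, "union of distinguished orbits" means "adapted to the Satake diagram". So Theorem B contains the main theorem of [DM], with unique representatives. Theorem A shows that the hypothesis $2\in R^\times$ cannot be dropped, even for $E_8$.

**Theorem C.** *Let $k$ be any field, and let $G$ and $L$ be as in §1.2.*

1. *The $G(k)$-classes of corners correspond bijectively to the reduced sets $I$ that are unions of distinguished orbits. If $p\ne2$, every proper inner ideal is a corner.*
2. *If $p=2$, every proper inner ideal is a corner or is flat.*
3. *If $p=2$ and $k$ is perfect, the proper inner ideals are exactly the corners and the spaces $S\oplus kx$ of the following form: $S$ is zero or a flat corner, $x\notin S$, $(\operatorname{ad}x)^2=0$, and $x\in[e,L]$ for all $0\neq e\in S$.*

Theorems A, B and C(2),(3) are the new results. For $p\neq2$, C(1) is essentially Cohen's theorem, with a different proof.

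Part C(3) fails over imperfect fields (§7). There the flat inner ideals are determined only through Theorem A, after extending scalars. We do not count the $G(k)$-orbits of non-corners over non-closed fields.

Our method is borrowed from the study of Hilbert schemes. We degenerate to a Borel-fixed point and compute the tangent space there. Where this is larger than the tangent space of the orbit, we solve the equations on a contracting transversal slice.

## 2. Corners and Borel-fixed points

In §§2, 3, 5 and 6 the field $k$ is algebraically closed. Write $U_\mu(t)$ for the root elements of $G$, and put $h_\alpha=[e_\alpha,e_{-\alpha}]$. Then $L=L_0\oplus\bigoplus_{\alpha\in\Phi}ke_\alpha$, where $L_0$ is spanned by the $h_\alpha$. The character group of $T$ is $\mathbb Z\Phi$.

The Chevalley relations and our choice of $G$ give the following facts.

- **(F1)** Let $\alpha\in\Phi$ and $\mu\in\Phi_G$. If $(\alpha,\mu)<0$, then $\alpha+\mu\in\Phi\cup\{0\}$. Whenever $\alpha+\mu\in\Phi\cup\{0\}$, we have $[e_\mu,e_\alpha]\neq0$.
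- **(F2)** No nonzero element of $L_0$ is killed by all roots in $\Phi$. If $\alpha,\beta\in\Phi$ are neither orthogonal nor proportional, then $\beta(h_\alpha)\ne0$.
- **(F3)** If $w\in L$ is a nonzero weight vector, then for some $\delta\in\Phi$ the space $[w,L]$ contains $\{e_\delta,h_\delta\}$ or $\{e_\delta,e_{-\delta}\}$.

The space $B_I$ is the corner of every dominant cocharacter whose support in $\Delta$ is $I$. Hence every corner is conjugate to some $B_I$. Let $P_I$ be the standard parabolic subgroup whose Levi factor has base $\Delta\setminus I$; we say it has type $I$.

The combinatorics in the next lemma is classical (compare [BT, §12]).

**Lemma 2.1.** *Every corner is conjugate to $B_I$ for a unique reduced $I$. For reduced $I$, the scheme-theoretic stabiliser of $B_I$ is $P_I$.*

*Proof.* For any $I$, let $K\cup\{\theta\}$ be the component from §1.2. Let $I^\circ$ be the set of vertices of $I$ adjacent to it.

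Each root in $\Psi_I$ is reached from $\theta$, inside $\Phi$, by subtracting simple roots in $\Delta\setminus I$. Suppose $\theta-\alpha\in\mathbb ZK$ and $\pi\in\Delta\setminus(K\cup I)$. Then $\pi\perp\alpha$ and $\alpha+\pi\notin\Phi$, so $\alpha-\pi=s_\pi(\alpha+\pi)\notin\Phi$. Therefore $\Psi_I=\{\alpha\in\Phi:\theta-\alpha\in\mathbb ZK\}$. The set $I^\circ$ is reduced and gives the same $K$, so $B_I=B_{I^\circ}$.

Now let $I$ be reduced. The stabiliser of $B_I$ contains $P_I$. The span of $\Psi_I$ contains $\theta$ and is stable under the reflections in $K$. By connectedness it contains $K$. So each $\pi\in I$ is non-orthogonal to some $\alpha\in\Psi_I$, and then $s_\pi\alpha\notin\Psi_I$. Thus the stabiliser has the same $k$-points as $P_I$.

Suppose that $e_\mu\notin\operatorname{Lie}P_I$ normalises $B_I$. For $\alpha\in\Psi_I$ we have $\alpha+\mu\notin\Phi\cup\{0\}$ by (F1), and $\alpha-\mu\notin\Phi\cup\{0\}$ for degree reasons. So $\mu\perp\Psi_I$, and $s_\mu$ stabilises $B_I$. Then $\mu$ is a root of the Levi factor, a contradiction. Hence the stabiliser is smooth and equals $P_I$.

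Uniqueness follows because distinct standard parabolic subgroups are not conjugate. ∎

**Lemma 2.2.** *A proper inner ideal $B$ stable under the standard Borel subgroup is the corner of a cocharacter of $T$.*

*Proof.* Suppose $0\ne h\in B\cap L_0$, and choose $\alpha\in\Phi$ with $\alpha(h)\neq0$. The products $[h,[h,e_{\pm\alpha}]]$ and $[e_\alpha,[h,e_{-\alpha}]]$ show that $e_{\pm\alpha},h_\alpha\in B$. Repeat this with $h_\alpha$ in place of $h$. By (F2) and irreducibility we get $B=L$, a contradiction.

So $B=\langle e_\alpha:\alpha\in\Psi\rangle$ for some $\Psi\subseteq\Phi$. Let $\Pi$ be the base of $\Phi^+=\Phi\cap\Phi_G^+$. By (F1), $\Psi$ is closed under adding elements of $\Pi$ within $\Phi$. It contains no negative root, since otherwise it would contain some $-\pi$ with $\pi\in\Pi$, giving $h_\pi\in B$. In particular $\theta\in\Psi$.

Let $J=\{\pi\in\Pi:[e_{-\pi},B]\subseteq B\}$. Then $J\ne\Pi$, because $B$ is not an ideal. If $\delta,\delta+\pi\in\Psi$ with $\pi\in\Pi$, then
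$$e_{-\pi}\in k[e_\delta,e_{-\delta-\pi}]\subseteq[B,L],$$
so $\pi\in J$.

Every positive root is joined to $\theta$ by a chain of roots whose steps lie in $\Pi$. Ascending and descending such chains gives $\Psi=\{\alpha\in\Phi^+:\theta-\alpha\in\mathbb ZJ\}$. Thus $B$ is the corner of the cocharacter equal to $0$ on $J$ and $1$ on $\Pi\setminus J$. ∎

## 3. Tangent spaces

The inner ideal condition defines a closed subscheme of each Grassmannian of $L$. Let $X$ be the union of these subschemes over the dimensions $0<d<\dim L$.

Let $B=\langle e_\alpha:\alpha\in\Psi\rangle$ be the corner of a cocharacter $\lambda$ of $T$, and put $\deg\nu=\langle\nu,\lambda\rangle$. Let $C$ be the $T$-stable complement of $B$. All weights of $\operatorname{Hom}(B,C)$ have negative degree.

The tangent space $\mathcal T_B$ of $X$ at $B$ consists of the maps $\varphi:B\to C$ such that
$$\varphi([x,[y,z]])\equiv[\varphi x,[y,z]]+[x,[\varphi y,z]]\pmod B\qquad(x,y\in B,\ z\in L).\tag{1}$$
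For $\mu\in\Phi_G$, let $\partial_\mu\in\mathcal T_B$ be the map induced by $\operatorname{ad}e_\mu$.

Let $\varphi\in\mathcal T_B$ have weight $\mu$, and let $\alpha,\beta\in\Psi$. We use three consequences of (1).

- **(a)** If $\varphi(e_\beta)=0$ and $\mu(h_\beta)\ne0$, then $\varphi=0$. Take $y=e_\beta$ and $z=e_{-\beta}$.
- **(b)** If $\varphi(e_\beta)=0$ and $\beta-\alpha,\ \alpha+\mu,\ \beta+\mu\in\Phi$, then $\varphi(e_\alpha)=0$. Take $(x,y,z)=(e_\alpha,e_\beta,e_{-\alpha})$ and use (F1).
- **(c)** If $\mu\in\Phi$, $\mu(h_\beta)\ne0$ and $\varphi(e_\beta)\in k[e_\mu,e_\beta]$, then $\varphi\in k\partial_\mu$. Subtract a multiple of $\partial_\mu$ and apply (a).

**Proposition 3.1.** *If $p\neq2$, then $\mathcal T_B$ is spanned by the $\partial_\mu$.*

*Proof.* Let $0\ne\varphi\in\mathcal T_B$ have weight $\mu$. We first find a long root $\alpha$ of $\Phi$ with $\alpha\in\Psi$ and $\varphi(e_\alpha)\ne0$. In a simply laced system all roots count as long.

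In type $G_2$, a short root is one third of a sum of two long roots, so it cannot have top degree. In types $B$, $C$ and $F$, a short root $\beta\in\Psi$ equals $(\alpha+\alpha')/2$ for long roots $\alpha,\alpha'$, and these must lie in $\Psi$. Then $[e_{\alpha'},[e_\alpha,e_{-\beta}]]$ is a nonzero multiple of $e_\beta$. By (1), if $\varphi$ vanished on all long root vectors it would be zero. So $\alpha$ exists.

Put $v=\varphi(e_\alpha)$, $\gamma=\alpha+\mu$ and $j=\langle\gamma,\alpha^\vee\rangle\in\{1,0,-1,-2\}$. Equation (1) for $(e_\alpha,e_\alpha,e_{-\alpha})$ reads
$$(2-j)v=[e_\alpha,[e_{-\alpha},v]].$$

- If $j=1$, then $\mu=\gamma-\alpha\in\Phi$ and $\mu(h_\alpha)=-1$, so (c) applies.
- If $j=0$, then $[e_{-\alpha},v]\neq0$. Since $\alpha$ is long, this forces $\gamma=0$. Then $v\in kh_\alpha$ and $\mu=-\alpha$, so (c) applies.
- If $j=-2$, then $4v=0$, which is impossible.
- If $j=-1$, then $3v=0$, so $p=3$.

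It remains to treat $j=-1$ and $p=3$. Suppose first that $G$ has type $G_2$. Then $\mu$ is a long root of $G$, and the only $\beta\in\Phi$ with $\beta+\mu\in\Phi\cup\{0\}$ are $\alpha$ and $-\gamma$. These differ by a root of $\Phi$. Subtracting a multiple of $\partial_\mu$ and using (b) gives $\varphi\in k\partial_\mu$.

Otherwise $\Phi$ is neither $A_2$ nor $G_2$. Equation (1) for $(e_\alpha,e_\alpha,e_{-\alpha-\gamma})$ shows that $h_\alpha$ and $h_\gamma$ are proportional. Nonzero Cartan integers are nonzero modulo 3, so the same roots are orthogonal to $\alpha$ and to $\gamma$.

This is false if $\alpha,\gamma$ generate $B_2$. If they generate $A_2$, choose a root outside their plane and not orthogonal to it. Its pairings with the coroots of $\alpha,\gamma,-\alpha-\gamma$ are a permutation of $0,1,-1$. So some $W(A_2)$-conjugate of it is orthogonal to $\alpha$ but not to $\gamma$, again a contradiction. ∎

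### Characteristic two

Now let $p=2$. The roots in $\Phi$ are exactly the vectors of norm $(\nu,\nu)=2$ in $\mathbb Z\Phi$. For $\alpha,\beta\in\Phi$, the bracket $[e_\alpha,e_\beta]$ is $e_{\alpha+\beta}$ if $(\alpha,\beta)=-1$, and is $0$ if $(\alpha,\beta)\ge0$. Also $(\operatorname{ad}e_\alpha)^2=0$.

Put $M=\Phi_G\setminus\Phi$. Then
$$M=\{\mu\in\mathbb Z\Phi:(\mu,\mu)=4,\ (\mu,\Phi)\subseteq2\mathbb Z\}.$$
Indeed, for $\mu$ in the right-hand set, $\mu/2$ is a minuscule weight of norm 1. Such weights occur only in type $D_n$ with $n\ge3$. They are the $\pm\varepsilon_i$, together with the half-spin weights when $n=4$.

Call two roots *adjacent* if their inner product is 1. Distinct roots of $\Psi$ are adjacent or orthogonal. The adjacency graph on $\Psi$ is connected: choose a base of $\Phi$ for which $\lambda$ is dominant, and ascend to the highest root. Comparing degrees gives:

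**(Q)** If $\alpha,\alpha'\in\Psi$ are orthogonal and $\beta\in\Phi$ is adjacent to both, then the roots $\beta$ and $\alpha+\alpha'-\beta$ lie in $\Psi$.

We call $\Psi$ a *clique* if its elements are pairwise adjacent. In that case put
$$\Sigma=\{\sigma\in\mathbb Z\Phi:(\sigma,\sigma)=4,\ (\sigma,\alpha)=2\text{ for all }\alpha\in\Psi\}.$$

**Proposition 3.2.** *Let $p=2$ and $\dim B\ge2$, and let $0\neq\varphi\in\mathcal T_B$ have weight $\mu$. If $\mu\in\Phi_G$, then $\varphi\in k\partial_\mu$. Otherwise $\Psi$ is a clique, and $\mu=\sigma-2\alpha$ for some $\alpha\in\Psi$ and $\sigma\in\Sigma\setminus M$.*

*Proof.* Choose $\alpha\in\Psi$ with $v=\varphi(e_\alpha)\ne0$. Then $\gamma=\alpha+\mu\in\Phi\cup\{0\}$, so $\mu$ has norm 2, 4, 6 or 8.

*Norm 6 or 8.* Here $(\gamma,\alpha)<0$, so $w=[v,e_\alpha]\ne0$. Equation (1) with $x=y=e_\alpha$ gives $[w,L]\subseteq B$. This contradicts (F3).

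*Norm 2.* There is $\beta\in\Psi$ with $(\beta,\mu)=-1$. Take $\beta=\alpha$ if $\mu\neq-\alpha$, and a neighbour of $\alpha$ in $\Psi$ otherwise. Now apply (c).

*Norm 4 and $\mu\in M$.* Choose coordinates on $\Phi=D_n$ with $\mu=-2\varepsilon_1$. Then $\varphi(e_\beta)$ can be nonzero only for $\beta=\varepsilon_1\pm\varepsilon_j$. By (Q), the roots of this form in $\Psi$ make up a connected graph. Subtract a multiple of $\partial_\mu$ to kill $\varphi(e_\alpha)$. Then (b) shows that the difference is zero.

*Norm 4 and $\mu\notin M$.* Here $\gamma$ is a root orthogonal to $\alpha$. Let $\beta\in\Psi$ be adjacent to $\alpha$. Then $(\beta,\mu)=(\beta,\gamma)-1\in\{0,-1,-2\}$. We claim that this value is $0$.

If it is $-1$, then $\beta+\mu$ has norm 4. So $\varphi(e_\beta)=0$, which contradicts (a).

Suppose it is $-2$. Then $\varphi(e_\beta)\ne0$ by (b). There are orthonormal vectors $\varepsilon_1,\varepsilon_2,\varepsilon_3$ with
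$$\mu=-2\varepsilon_1,\qquad\alpha=\varepsilon_1+\varepsilon_2,\qquad\beta=\varepsilon_1+\varepsilon_3,$$
and all $\pm\varepsilon_i\pm\varepsilon_j$ with $i\neq j$ lie in $\Phi$.

Since $\mu\notin M$, some $\zeta\in\Phi$ has $(\zeta,\mu)$ odd. Its three coordinates $(\zeta,\varepsilon_i)$ are then $\pm\frac12$. Using $W(D_3)$ and $-1$, we may assume that they all equal $\frac12$. Then $\zeta'=\varepsilon_2+\varepsilon_3-\zeta$ is a root, with coordinates $(-\frac12,\frac12,\frac12)$.

Apply (1) with $x=e_\alpha$ and $y=e_\beta$. Recall that $\varphi x$ and $\varphi y$ are nonzero multiples of $e_{\varepsilon_2-\varepsilon_1}$ and $e_{\varepsilon_3-\varepsilon_1}$.

- For $z=e_{-\zeta}$, the only nonzero term is $[\varphi x,[y,z]]$, a multiple of $e_{\zeta'}$.
- For $z=e_{-\zeta'}$, the only nonzero term is $[x,[\varphi y,z]]$, a multiple of $e_\zeta$.

So $\zeta,\zeta'\in\Psi$. This is impossible because $\zeta+\zeta'$ is a root. The claim follows.

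Thus every neighbour of $\alpha$ in $\Psi$ is adjacent to $\gamma$. Suppose $\alpha'\in\Psi$ is at distance 2 from $\alpha$, with common neighbour $\beta$. Then $\beta'=\alpha+\alpha'-\beta$ is also a neighbour of $\alpha$ in $\Psi$. Hence $(\gamma,\alpha')=(\gamma,\beta+\beta'-\alpha)=2$. This gives $\gamma=\alpha'\in\Psi$, which is false.

So $\alpha$ is adjacent to every other root of $\Psi$. An orthogonal pair $\beta,\beta'\in\Psi$ would now give a root $\beta+\beta'-\alpha\in\Psi$ orthogonal to $\alpha$. Hence $\Psi$ is a clique, and $\sigma=\mu+2\alpha$ lies in $\Sigma\setminus M$. ∎

**Corollary 3.3.** *If $p\ne2$, or if $p=2$ and $\Psi$ is not a clique, then the orbit of $B$ is an open and closed subscheme of $X$. If $p\neq2$, then $X\cong\coprod_{I\text{ reduced}}G/P_I$.*

*Proof.* By Lemma 2.1 the orbit is a smooth closed subscheme isomorphic to some $G/P_I$. By Propositions 3.1 and 3.2 it has the same tangent spaces as $X$, so it is open.

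By Borel's fixed point theorem and Lemma 2.2, the closure of every orbit in $X$ contains a corner. When $p\neq2$ the orbit of that corner is open, so it equals the given orbit. ∎

## 4. Proof of Theorem B

Let $N$ be the product of the integers assumed invertible. First let $G$ be split over $\Lambda=\mathbb Z[1/N]$. Each $B_I$ is a $P_I$-stable inner ideal and a direct summand over $\Lambda$. So there is a morphism
$$\iota:\coprod_{I\text{ reduced}}G/P_I\longrightarrow X,\qquad gP_I\longmapsto gB_I .$$

Every geometric fibre of $G$ is among the groups of §1.2, with $\Phi=\Phi_G$. Moreover $L=\operatorname{Lie}G$ in that fibre, because its characteristic does not divide the index of connection. By Corollary 3.3, $\iota$ is an isomorphism on geometric fibres.

Both schemes are of finite presentation over $\Lambda$, and the source is flat. Under these hypotheses a fibrewise isomorphism is an isomorphism [EGA, 17.9.5]. The inverse of $\iota$ is therefore $B\mapsto\operatorname{Stab}_G(B)$.

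This inverse commutes with all automorphisms of $G$, and diagram automorphisms preserve reducedness. A general $G$ splits étale-locally, so the isomorphism descends.

Over a connected semilocal ring, parabolic subgroups of the same type are $G(R)$-conjugate. The types that occur are exactly the unions of distinguished orbits. See [SGA3, Exp. XXVI, §5] and [PS]. This gives the last assertion. ∎

## 5. Frame spaces

In §§5 and 6 we have $p=2$.

**Lemma 5.1.** *Let $\beta\in\Phi$ and $y\in[e_\beta,L]$, with $(\operatorname{ad}y)^2=0$. Then $[e_\beta,y]=0$, and $\langle e_\beta,y\rangle$ is an inner ideal.*

*Proof.* Let $L_1$ be the span of the $e_\delta$ with $(\delta,\beta)=1$. Then $[e_\beta,L]=kh_\beta+ke_\beta+L_1$. The element $y$ acts on the nonzero space $(L_1+ke_\beta)/ke_\beta$ as the scalar given by its $h_\beta$-coefficient. So that coefficient is zero.

It follows that $[y,e_\beta]=0$, $[y,h_\beta]\in y+ke_\beta$ and $[y,L_1]\subseteq ke_\beta$. Thus $[y,[e_\beta,L]]\subseteq\langle e_\beta,y\rangle$. This suffices, since $\operatorname{ad}y$ and $\operatorname{ad}e_\beta$ commute and have square zero. ∎

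**Lemma 5.2.** *Frame spaces are flat inner ideals. The flat corners are exactly the conjugates of the frame spaces with $r=1$.*

*Proof.* Write $B=S\oplus kx$, where $S=\langle e_{\beta_1},\dots,e_{\beta_s}\rangle$ and $x=\sum e_{\gamma_j}$. All the root vectors involved commute, so $(\operatorname{ad}y)^2=0$ for $y\in B$. This settles the case $s=0$.

For $s\ge1$ we have $B\subseteq[e_{\beta_1},L]$. The root groups of the $\beta_i-\beta_j$ fix $x$ and induce $\mathrm{SL}(S)$ on $S$. Every two-dimensional subspace of $B$ meets $S$, so it is an inner ideal by Lemma 5.1. Hence every subspace of $B$ is an inner ideal.

If $r=1$, the frame is a clique $\{\alpha_1,\dots,\alpha_d\}$. The cocharacter $\sum\alpha_i^\vee$ takes the value $d+1$ on the clique and at most $d$ on all other roots in $\Phi$. So the frame space is a corner.

If the root set $\Psi$ of a corner is not a clique, it contains orthogonal roots $\alpha,\alpha'$ with a common neighbour $\beta$. Then $[e_\alpha,[e_{\alpha'},e_{-\beta}]]\notin\langle e_\alpha,e_{\alpha'}\rangle$, so the corner is not flat. ∎

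**Lemma 5.3.** *A line $kx$ is an inner ideal if and only if $(\operatorname{ad}x)^2=0$. In that case it is conjugate to a frame space with $s=0$.*

*Proof.* The algebra $L$ is restricted, and $(\operatorname{ad}x)^2=\operatorname{ad}x^{[2]}$. The closed $T$-stable cone $\{y\in L:\operatorname{rank}\operatorname{ad}y\le1\}$ contains no nonzero weight vector, by (F3). So it is zero. Hence $kx$ is an inner ideal exactly when $x^{[2]}=0$, which is equivalent to $(\operatorname{ad}x)^2=0$.

The torus $T$ and the root groups of $\Phi$ generate a reductive group with root system $\Phi$. Let $H$ be a connected reductive subgroup of it containing $T$, and let $x\in\operatorname{Lie}H$ satisfy $x^{[2]}=0$. We show, by induction on $\dim H$, that $x$ is $H$-conjugate to a linear combination of root vectors of pairwise orthogonal roots.

If $x\ne0$, it is nilpotent and so does not lie in $\operatorname{Lie}T$. Choose $\gamma$ such that $e_\gamma$ occurs in $x$, and write $x=\sum_{i=-2}^2x_i$ for the grading by $(\cdot,\gamma)$. Root elements of degree $-1$ allow us to arrange $x_1=0$. The component of $x^{[2]}$ of degree 1 is then $[x_2,x_{-1}]$, so $x_{-1}=0$.

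Thus $x$ lies in the Lie algebra of the subgroup of $H$ whose roots are $\pm\gamma$ and those orthogonal to $\gamma$. In that subgroup, a nilpotent element is conjugate into the Lie algebra of the unipotent radical of a Borel subgroup [Bo, §14]. So we may assume $x=ce_\gamma+x'$, where $x'$ involves only roots orthogonal to $\gamma$ and $x'^{[2]}=0$. Apply induction to $x'$ and the Levi subgroup with these roots, which preserves $ke_\gamma$.

Finally, $T$ rescales the nonzero coefficients to 1. ∎

**Proposition 5.4.** *Every frame space that is not a corner is conjugate to the space $S\oplus kx$ of an irredundant frame with $r\ge2$. For such a space $B$,*
$$S=\{y\in B:\operatorname{rank}\operatorname{ad}y\le\operatorname{rank}\operatorname{ad}e_\theta\}.\tag{2}$$
*In particular $B$ is not spanned by conjugates of root vectors, so it is not a corner. For $s\ge1$, the classes of these spaces are those listed in Theorem A(3).*

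*Proof.* *Reducing $r$.* If $\gamma_2-\gamma_1\in M$, then $U_{\gamma_2-\gamma_1}(1)$ removes $e_{\gamma_2}$ from $x$ and fixes $S$. So we can make the frame irredundant.

For $s\geq1$, Bessel's inequality for the vector $\frac1s\sum\beta_i$ gives $r/2\le(s+1)/s$. Thus $r\le4$. Moreover $r=3$ implies $s\le2$, and $r=4$ implies $s=1$ and $2\beta_1=\sum\gamma_j$.

In the case $r=4$, put $\delta_j=\beta_1-\gamma_1-\gamma_j$ for $j=2,3,4$. These roots are orthogonal to each other and to $\beta_1$. Write $v_{abc}=e_{\gamma_1+a\delta_2+b\delta_3+c\delta_4}$, so that
$$x=v_{000}+v_{011}+v_{101}+v_{110}.$$
The element $U_{\delta_2}(1)U_{\delta_3}(1)U_{\delta_4}(1)$ sends $x$ to $v_{000}+v_{100}+v_{010}+v_{001}$. Then $U_{-\delta_2}(1)$ removes $v_{000}$. Both elements fix $e_{\beta_1}$, so we obtain a frame of size $(1,3)$. Hence for $s\ge1$ only irredundant frames with $r\le3$ are needed.

*Ranks.* Let $n$ be the number of $\delta\in\Phi$ for which some $(\delta,\gamma_j)$ is odd. Let $\rho=\dim\langle h_{\gamma_1},\dots,h_{\gamma_r}\rangle$. We claim that
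$$\operatorname{rank}\operatorname{ad}x=n/2+2\rho.\tag{3}$$
The operator $\operatorname{ad}x$ preserves the joint eigenspaces of the $h_{\gamma_j}$. On an eigenspace where some $h_{\gamma_j}$ acts as 1, we have $[\operatorname{ad}x,\operatorname{ad}e_{-\gamma_j}]=1$. So the kernel and image of $\operatorname{ad}x$ coincide there. These eigenspaces contribute $n/2$.

On the remaining eigenspace, the image is spanned by the $h_{\gamma_j}$ and the elements $\sum_j\gamma_j(h)e_{\gamma_j}$ with $h\in L_0$. Each family spans a space of dimension $\rho$, by (F2) and the symmetry $\alpha(h_\beta)=\beta(h_\alpha)$. This proves (3).

Neither $n$ nor $\rho$ decreases when a root $\gamma_j$ is added. Linear relations among the $h_{\gamma_j}$ are generated by subsums of the $\gamma_j$ that pair evenly with all of $\Phi$. For an irredundant frame this gives $\rho=r$ when $r\le2$. It also gives $\rho=3$ when $r=3$ and $s\ge1$, since $(\gamma_1+\gamma_2+\gamma_3,\beta_1)$ is odd. So the rank increases strictly from one summand to two, and, when $s\geq 1$, from two to three.

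The element $U_{\beta_i-\gamma_1}(t)$ fixes $S$ and adds $te_{\beta_i}$ to $x$. So every element of $B\setminus S$ is conjugate to a nonzero multiple of $x$. Nonzero elements of $S$ are conjugate to root vectors. This proves (2).

*Frames with $r=2$.* There is no irredundant orthogonal pair in $A_2$, $A_3$ or $D_4$. In the other classical types, the roots of such a pair have disjoint supports in the usual coordinates. So the sums $\sigma=\gamma_1+\gamma_2$ form one $W(\Phi)$-orbit. The same holds in $E_6,E_7,E_8$, where all vectors of norm 4 in the root lattice are conjugate.

The roots $\eta$ with $(\eta,\sigma)=2$ have the form $\sigma/2\pm v_i$, for an orthonormal family $v_1,\dots,v_m$ orthogonal to $\sigma$. Here
$$m=2,\ 3,\ 4,\ 5,\ 7\quad\text{for}\quad A_n,\ D_n,\ E_6,\ E_7,\ E_8.$$
In the exceptional types, $m$ is the number of orthogonal pairs of roots divided by the number of vectors of norm 4: $1080/270$, $3780/756$ and $15120/2160$.

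A frame with sum $\sigma$ consists of one pair $\sigma/2\pm v_i$ and one root from each of $s$ other pairs. So it exists exactly when $s\le m-1$. The vectors $\pm v_i\pm v_j$ with $i\ne j$ are roots, and their Weyl group is transitive on these frames for each $s$.

*Frames with $r=3$ and $s\ge1$.* There is no irredundant one in classical type, because $\beta_1$ cannot meet three disjoint supports. In type $E_n$, the roots $-\beta_1,\gamma_1,\gamma_2,\gamma_3$ form a base of a $D_4$ subsystem. Such subsystems exist and form one Weyl orbit [Dy]. If $s=2$, equality in Bessel's inequality forces $\beta_2=\gamma_1+\gamma_2+\gamma_3-\beta_1$, and this root does extend the frame. So there is one class of each size $(1,3)$ and $(2,3)$.

Finally, the dimension of $B$ determines $s$. The rank of $\operatorname{ad}y$ for generic $y\in B$ distinguishes $r=2$ from $r=3$. Both are invariant under $\operatorname{Aut}L$. ∎

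## 6. Proof of Theorem A

In view of §5, it remains to show that a proper inner ideal $B$ of dimension $d\ge2$ is a corner or is conjugate to a frame space.

The closure of the orbit of $B$ contains a Borel-fixed point $B_0$, which is a corner by Lemma 2.2. If its root set $\Psi$ is not a clique, then $B$ is conjugate to $B_0$ by Corollary 3.3. So assume that $\Psi=\{\alpha_1,\dots,\alpha_d\}$ is a clique. We use the degree $\deg\nu=\sum_i(\nu,\alpha_i)$, whose corner is $B_0$.

### Step 1. A slice

Let $C$ be the $T$-stable complement of $B_0$, and put $V=\operatorname{Hom}(B_0,C)$. The graphs of elements of $V$ form an open neighbourhood of $B_0$ in the Grassmannian. After conjugation, $B$ is therefore the graph of some $f=\sum_\nu f_\nu$, written in weight components.

For each $\mu\in\Phi_G$ with $\partial_\mu\ne0$, choose a linear form $\ell_\mu$ on $V_\mu$ with $\ell_\mu(\partial_\mu)=1$. The element $U_\mu(t)$ replaces $f$ by $f+t\partial_\mu$ plus terms of degree less than $\deg\mu$. Treating these roots in order of decreasing degree, we arrange that $\ell_\mu(f_\mu)=0$ for all of them. We call this *normalising*.

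The normalised inner ideals form a $T$-stable closed subscheme $Y\subseteq V$.

For $\sigma\in\Sigma$, the weight space $V_{\sigma-2\alpha_i}$ is one-dimensional. It is spanned by the map that sends $e_{\alpha_i}$ to $e_{\sigma-\alpha_i}$ and kills the other basis vectors. Let $c_{i\sigma}$ be the corresponding coordinate.

By Proposition 3.2, the functions $c_{i\sigma}$ with $\sigma\notin M$ span the cotangent space of $Y$ at $0$. The coordinate ring of $Y$ is positively graded, so by the graded Nakayama lemma they generate it. Comparing weights gives, for $f\in Y(k)$:

**(∗)** If $f_\nu\ne0$, then $\nu$ is a sum of weights $\sigma-2\alpha_i$ with $\sigma\in\Sigma\setminus M$ and $c_{i\sigma}(f)\ne0$.

In particular $c_{i\sigma}=0$ for $\sigma\in M$.

The inner product $(\sigma-2\alpha_i,\alpha_l)$ is $-2$ if $l=i$ and $0$ otherwise. So for $\nu$ as in (∗) we have $(\nu,\alpha_l)=-2n_l$, where $n_l$ counts the summands with index $l$. We call $(n_1,\dots,n_d)$ the *type* of $\nu$.

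Put $x_i=e_{\alpha_i}+f(e_{\alpha_i})$. The weights $\alpha_i+\nu$ occurring in $f(e_{\alpha_i})$ pair oddly with $\alpha_l$ for $l\ne i$, so they are nonzero and hence are roots. They satisfy $n_i\ge1$, since the only root having inner product 2 with $\alpha_i$ is $\alpha_i$ itself. Write $x_i[\eta]$ for the coefficient of $e_\eta$ in $x_i$, with $x_i[\eta]=0$ if $\eta\notin\Phi$.

### Step 2. A quadratic relation

Put $\alpha=\alpha_1$ and $\beta=\alpha_2$. We claim that for distinct $\sigma,\tau\in\Sigma$,
$$q_{\sigma\tau}:=c_{1\sigma}c_{2\tau}+c_{1\tau}c_{2\sigma}=x_1[\sigma+\tau-\alpha-2\beta]+x_2[\sigma+\tau-2\alpha-\beta].\tag{4}$$

Consider $y=[x_1,[x_2,e_{\alpha-\sigma}]]\in B$. Expand it using the components of $x_1$ and $x_2$, giving $e_\alpha$ and $e_\beta$ type zero. A term of total type $(n_l)$ has a weight whose inner products with $\alpha_1,\alpha_2,\alpha_3,\dots$ are
$$3-2n_1,\quad2-2n_2,\quad1-2n_3,\ \dots$$
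By parity, $e_\beta$ is the only basis vector of $B_0$ that can occur in $y$, and it requires type $(1,0,\dots,0)$. This type does not occur in $x_2$. So the coefficient of $e_\beta$ comes from $[e_{\sigma-\alpha},[e_\beta,e_{\alpha-\sigma}]]$ and equals $c_{1\sigma}$. Hence $y=c_{1\sigma}x_2$.

Now compare the coefficients of $e_{\tau-\beta}$. On the right it is $c_{1\sigma}c_{2\tau}$. On the left the total type must be $(1,1,0,\dots,0)$, which can arise in three ways.

- The component of $x_1$ has this type, and $x_2$ contributes $e_\beta$. This gives $x_1[\sigma+\tau-\alpha-2\beta]$.
- The component of $x_2$ has this type, and $x_1$ contributes $e_\alpha$. The intermediate weight is the root $\tau-\alpha-\beta$, and we get $x_2[\sigma+\tau-2\alpha-\beta]$.
- The components of $x_1$ and $x_2$ have types $(1,0,\dots)$ and $(0,1,\dots)$. For $\sigma'\in\Sigma$, the weight of $[e_{\sigma'-\beta},e_{\alpha-\sigma}]$ has inner product 2 with the root $\alpha-\beta$. So this bracket vanishes unless $\sigma'=\sigma$, when it equals $e_{\alpha-\beta}$. This gives $c_{1\tau}c_{2\sigma}$.

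This proves (4).

### Step 3. The vectors $c_i=(c_{i\sigma})_{\sigma\in\Sigma}$ span at most a line

By symmetry in the indices, it suffices to show that every $q_{\sigma\tau}$ vanishes.

The distinct roots $\gamma=\sigma-\alpha$ and $\delta=\tau-\alpha$ are adjacent to $\beta$ and orthogonal to $\alpha$. If $\gamma+\delta$ lay in $\Phi\cup\{0\}$, it would equal $\beta$, which is not orthogonal to $\alpha$. So $(\gamma,\delta)\in\{0,1\}$, that is, $(\sigma,\tau)\in\{2,3\}$.

Both weights on the right of (4) have norm $2(\sigma,\tau)-2$. Therefore $q_{\sigma\tau}=0$ if $(\sigma,\tau)=3$. It also vanishes if $\sigma$ or $\tau$ lies in $M$. So assume that $(\sigma,\tau)=2$ and $\sigma,\tau\notin M$.

Give each $\zeta\in\Phi$ the parity $((\zeta,\sigma),(\zeta,\tau))\bmod2$. We claim that some root has parity $(1,1)$. Suppose not. Then both $(1,0)$ and $(0,1)$ occur. Roots of these two parities are orthogonal, since otherwise their sum or difference would be a root of parity $(1,1)$. The roots of parity $(1,0)$ then span a proper nonzero $W(\Phi)$-stable subspace. This contradicts irreducibility.

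The roots $\alpha,\beta,\gamma,\delta$ generate a $D_4$ subsystem. Choose coordinates with
$$\alpha=\varepsilon_1+\varepsilon_2,\quad\beta=\varepsilon_1+\varepsilon_3,\quad\gamma=\varepsilon_1-\varepsilon_2,\quad\delta=\varepsilon_3+\varepsilon_4 .$$
A root of parity $(1,1)$ has all four coordinates $\pm\frac12$, with an odd number of minus signs. Applying $W(D_4)$, we get a root $\gamma'$ with coordinates $(\frac12,-\frac12,\frac12,\frac12)$. Then $\delta'=\gamma+\delta-\gamma'$ is a root orthogonal to $\gamma'$. Both $\gamma'$ and $\delta'$ are orthogonal to $\alpha$ and adjacent to $\gamma$ and $\delta$.

For $l\ge2$ we have $(\gamma'+\delta',\alpha_l)=2$, and neither $\gamma'$ nor $\delta'$ equals $\alpha_l$. So both are adjacent to $\alpha_l$. Hence $\sigma'=\gamma'+\alpha$ and $\tau'=\delta'+\alpha$ lie in $\Sigma$, and each has inner product 3 with $\sigma$ and with $\tau$.

Since $\sigma'+\tau'=\sigma+\tau$, equation (4) gives $q_{\sigma'\tau'}=q_{\sigma\tau}$. The Plücker relation for $2\times2$ minors now gives
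$$q_{\sigma\tau}^2=q_{\sigma\tau}q_{\sigma'\tau'}=q_{\sigma\sigma'}q_{\tau\tau'}+q_{\sigma\tau'}q_{\tau\sigma'}=0 .$$

### Step 4. Reduction to $c_2=\dots=c_d=0$

For $i\neq j$, the element $g=U_{\alpha_i-\alpha_j}(t)$ preserves the grading and replaces $f$ by $gfg^{-1}$. It acts by
$$e_{\alpha_j}\mapsto e_{\alpha_j}+te_{\alpha_i},\qquad e_{\sigma-\alpha_i}\mapsto e_{\sigma-\alpha_i}+te_{\sigma-\alpha_j},$$
and fixes the other vectors $e_{\alpha_l}$ and $e_{\sigma-\alpha_l}$. So it replaces $c_j$ by $c_j+t^2c_i$ and leaves the other $c_l$ unchanged.

By (∗), $f$ has no component of degree $-1$, and neither has $gfg^{-1}$. Normalising again therefore uses only roots of degree at most $-2$. In degree $-2$ it changes only the components whose weights lie in $\Phi_G$. So it does not change the $c_{l\sigma}$ with $\sigma\notin M$. Those with $\sigma\in M$ are zero both before and after.

Every element of $k$ is a square. By Step 3, after renumbering the $\alpha_i$ we can thus arrange that $f\in Y$ and $c_2=\dots=c_d=0$.

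By (∗), all types now have $n_2=\dots=n_d=0$. Hence $x_i=e_{\alpha_i}$ for $i\ge2$. Every root occurring in $x_1$ is adjacent to $\alpha_2$, so it is not $-\alpha_1$. This forces $n_1\le1$. Therefore
$$x_1=e_{\alpha_1}+u,\qquad u\in\langle e_\gamma:\gamma\in\Gamma\rangle,\qquad\Gamma=\Sigma-\alpha_1 .$$

### Step 5. Diagonalising $u$

Distinct roots in $\Gamma$ are adjacent or orthogonal, as shown in Step 3. Suppose $e_\gamma$ occurs in $u$, and let $\delta\in\Gamma$ be adjacent to $\gamma$.

The root $\delta-\gamma$ is orthogonal to every $\alpha_i$. So $U_{\delta-\gamma}(t)$ fixes every $e_{\alpha_i}$ and preserves $\langle e_\eta:\eta\in\Gamma\rangle$. A suitable $t$ removes $e_\delta$ from $u$. Any other $e_\eta$ moved by this element has $(\eta,\gamma)=1$ and $(\eta,\delta)=0$. It contributes only to the root $\eta+\delta-\gamma$, which is orthogonal to $\gamma$.

In this way we remove all roots adjacent to $\gamma$. We then repeat the procedure inside $\Gamma\cap\gamma^\perp$; the root elements used there fix $e_\gamma$. In the end $u$ involves only pairwise orthogonal roots $\gamma_2,\dots,\gamma_r$.

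After rescaling by $T$, the space $B$ is the frame space of $(\alpha_2,\dots,\alpha_d;\ \alpha_1,\gamma_2,\dots,\gamma_r)$. Together with Lemmas 5.2 and 5.3 and Proposition 5.4, this proves all parts of Theorem A. ∎

## 7. Proof of Theorem C

Let $k$ be arbitrary. A subspace $B\subseteq L$ is an inner ideal if and only if $B_{\bar k}$ is one.

**(1)** Suppose that $B_{\bar k}$ is a corner. By Lemma 2.1, its stabiliser is a parabolic $k$-subgroup $P$ of reduced type. Every parabolic $k$-subgroup is the subgroup $P_G(\lambda)$ attached to a $k$-cocharacter $\lambda$ [CGP, Proposition 2.2.9].

Over $\bar k$, conjugate so that $B=B_I$, $P=P_I$ and $\lambda$ takes values in $T$. Then $\lambda$ is dominant with support $I$, so its corner is $B$. Thus $B$ is already a corner over $k$.

The same argument shows that every parabolic $k$-subgroup of reduced type is the stabiliser of exactly one corner. Parabolic $k$-subgroups of the same type are $G(k)$-conjugate, and their types are the unions of distinguished orbits [BT]. Together with Corollary 3.3, this proves (1).

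**(2)** If $B$ is not a corner, then neither is $B_{\bar k}$, by the above. So $B$ is flat by Theorem A(1).

**(3)** Let $k$ be perfect, and let $B$ be a proper inner ideal that is not a corner. Then $B_{\bar k}$ is conjugate to the space of an irredundant frame with $r\ge2$.

The hyperplane described by (2) is Galois-stable. So it descends to a hyperplane $S\subset B$, which is zero or a flat corner. The proof of Lemma 5.2 shows that every $x\in B$ satisfies $(\operatorname{ad}x)^2=0$ and lies in $[e,L]$ for all $0\ne e\in S$. Hence $B$ has the stated form.

Conversely, let $S$ and $x$ be as in the statement. Every nonzero $e\in S$ is conjugate over $\bar k$ to a root vector. By Lemma 5.1, $S\oplus kx$ is an abelian inner ideal, and hence a proper one. ∎

**Perfectness is needed in (3).** Let $p=2$ and $a\in k\setminus k^2$. In $\mathfrak{sl}_5(k)$ put
$$x=E_{14}+E_{25},\qquad y=E_{15}+aE_{24}.$$
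Then $x^2=y^2=xy=yx=0$, and
$$[x,[y,z]]=xzy+yzx=\operatorname{tr}(xz)\,y+\operatorname{tr}(yz)\,x .$$
So $\langle x,y\rangle$ is an inner ideal. The upper right $2\times2$ block of $sx+ty$ has determinant $s^2+at^2$, so this inner ideal contains no matrix of rank one. Every corner of $\mathfrak{sl}_5(k)$ contains such a matrix. Hence $\langle x,y\rangle$ contains no corner.
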